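\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}
\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{ex}[teo]{Example}
\newtheorem{rems}[teo]{Remarks}
\numberwithin{equation}{section}
\newcommand{\Cbb}{{\mathbb C}}
\newcommand{\Zbb}{{\mathbb Z}}
\newcommand{\Qbb}{{\mathbb Q}}
\newcommand{\Rbb}{{\mathbb R}}
\newcommand{\Pbb}{{\mathbb P}}
\newcommand{\Oc}{{\mathcal O}}
\newcommand{\SL}{\operatorname{SL}}

\begin{document}

\title{Vanishing theorems for line bundles on Bott-Samelson varieties\\ beyond the toric degeneration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove two vanishing theorems for arbitrary line bundles on Bott-Samelson varieties. The first holds in every characteristic and contains both Pasquier's theorem and that of Lauritzen and Thomsen. The second holds over $\Cbb$, is expressed by walks in the root system, and gives vanishings which are false in every positive characteristic.
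\end{abstract}

\section*{Introduction}

On a complex flag variety, the Borel-Weil-Bott theorem tells in which degree a line bundle has cohomology. On a Bott-Samelson variety several degrees may occur, and our purpose is to bound them.

Let $G$ be a Kac-Moody group over an algebraically closed field $\Bbbk$. Let $X=X(\tilde w)$ be the Bott-Samelson variety of a word $\tilde w=s_{\beta_1}\dots s_{\beta_N}$, reduced or not, and put $I=\{1,\dots,N\}$. The Picard group of $X$ has two natural bases, the boundary divisors $Z_j$ and the globally generated classes $H_j$ (Definition \ref{BS}). We write
$$D=\sum_j a_jZ_j=\sum_j m_jH_j .$$
An \emph{$\Rbb$-divisor} will be a real combination of the $Z_j$. Its coefficients, and the roundings $\lfloor\cdot\rfloor$ and $\lceil\cdot\rceil$, refer to this basis. For $j\in S\subset I$, put
$$C_j^S(D):=a_j+\sum_{l>j,\ l\notin S}\Big\langle\beta_j^\vee,\Big(\prod_{j<k<l,\ k\in S}s_{\beta_k}\Big)\beta_l\Big\rangle a_l .$$
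These are the integers $C_j^\epsilon$ of \cite{Pa10}, with $S$ the set of minus signs of $\epsilon$. For $\eta\in\{+,-,0\}^N$, let $\eta^\pm$ be the number of entries equal to $\pm$.

Using the toric degeneration of M.~Grossberg and Y.~Karshon, B.~Pasquier proved the following \cite[Theorem 0.1]{Pa10}. If, for all $S$ and $j\in S$, one has $C_j^S(D)\geq-1$ when $\eta_j=+$ and $C_j^S(D)\leq-1$ when $\eta_j=-$, then
\begin{equation}\label{concl}
H^i(X,D)=0\quad\mbox{for }i<\eta^-\mbox{ and for }i>N-\eta^+ .
\end{equation}
He observed that the degeneration cannot give the theorem of N.~Lauritzen and J.F.~Thomsen \cite[Theorem 7.4]{LT04}, not even for globally generated line bundles. The same degeneration is used in \cite{Ch17}. More is known in two special situations: for line bundles of generic weight pulled back from complex Schubert varieties \cite{BKS04,Ka07}, and in degrees $0$ and $N$, through the effective cone \cite{An19}.

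To an ordering $\sigma=(j_1,\dots,j_N)$ of $I$ we attach the sets $S_k=\{j_k,\dots,j_N\}$. For an $\Rbb$-divisor $\xi$, define
$$q(\xi):=\min_{(A_S)}\ \max_\sigma\ \sharp\{k\mid C_{j_k}^{S_k}(\xi-A_{S_k})<0\},$$
where $(A_S)_{S\subset I}$ runs over the families of ample $\Rbb$-divisors of $X$. Our first result is the following.

\begin{teo}\label{main}
Let $X$ be any Bott-Samelson variety, in any characteristic.
\begin{enumerate}[(i)]
\item If $H^i(X,D)\neq0$, there is an ordering $\sigma$ such that exactly $i$ of the $N$ integers $C_{j_k}^{S_k}(D)$ are negative, and none of them equals $-1$.
\item For every $\Rbb$-divisor $\xi$,
$$H^i(X,K_X+\lceil\xi\rceil)=0\ \mbox{ for }i>q(\xi),\qquad H^i(X,\lfloor\xi\rfloor)=0\ \mbox{ for }i<N-q(-\xi).$$
\end{enumerate}
\end{teo}

Part (i) implies Pasquier's theorem at once, and it is strictly stronger (Example \ref{ex1}). Part (ii) contains the theorem of Lauritzen and Thomsen (Example \ref{exLT}). It also allows one to correct $D$ by nef classes, which may depend on $S$, before testing the signs.

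\begin{cor}\label{cornef}
Suppose that for every $S\subset I$ there are nef $\Rbb$-divisors $M_S$ and $M'_S$ such that, for $j\in S$,
$$C_j^S(D-M_S)\geq0\ \mbox{ if }\eta_j=+,\qquad C_j^S(D+M'_S)<0\ \mbox{ if }\eta_j=- .$$
Then \eqref{concl} holds.
\end{cor}

Suppose now that $\Bbbk=\Cbb$ and that $G$ is symmetrizable, with Lie algebra $\mathfrak g$ and standard invariant form $(\,,)$. Let $\varpi_l$ be the fundamental weight of $\beta_l$. A \emph{node} is a pair $(l,\gamma)$ with $l\in I$ and $\gamma$ a positive root. It is counted with multiplicity $\dim\mathfrak g_\gamma$, which is $1$ in finite type. A \emph{walk starting at $j$} is a sequence of nodes $\Gamma=((j,\gamma_j),(j+1,\gamma_{j+1}),\dots,(k,\gamma_k))$ such that
\begin{itemize}
\item $\gamma_j=\beta_j$;
\item $\gamma_{l-1}\neq\beta_l$ and $\gamma_l\in\gamma_{l-1}+\Zbb\beta_l$ for $j<l\leq k$;
\item $k=N$ or $\gamma_k=\beta_{k+1}$.
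\end{itemize}
There are finitely many walks. The \emph{degree} of $D$ on $\Gamma$ is $d_\Gamma(D):=\sum_{l=j}^km_l(\varpi_l,\gamma_l)$. Put $\|D\|:=\max_l|m_l|$.

\begin{teo}\label{main2}
There is a constant $c>0$, depending only on $G$ and $\tilde w$, with the following property. For a divisor $D\neq0$, let $\tau(D)$ be the least size of a set of nodes meeting every walk $\Gamma$ with $d_\Gamma(D)\leq c\sqrt{\|D\|}$. Then
$$H^i(X,D)=0\quad\mbox{for }i>\tau(D)\mbox{ and for }i<N-\tau(-D).$$
\end{teo}

Every walk starting at $j$ contains $(j,\beta_j)$. Using only these nodes, we get a statement of the same form as Pasquier's.

\begin{cor}\label{corwalk}
Suppose that every walk starting at $j$ has degree $>c\sqrt{\|D\|}$ if $\eta_j=+$, and degree $<-c\sqrt{\|D\|}$ if $\eta_j=-$. Then \eqref{concl} holds. In particular, if no $\eta_j$ is $0$, the cohomology of $D$ is concentrated in degree $\eta^-$.
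\end{cor}

In types $A$, $D$, $E$, each $d_\Gamma(D)$ is the degree of $D$ on a $T$-stable curve, and it is the mean of two of the $C_j^S(D)$ (Lemma \ref{ADE}). So the cones of Corollary \ref{corwalk} contain Pasquier's, up to the sublinear margin $c\sqrt{\|D\|}$. They are in general larger, and the gain cannot be obtained by an argument independent of the characteristic (Example \ref{charp}).

We do not obtain the optimal range of degrees for every $D$. The natural candidate, modelled on Bott's theorem, is the largest number of negative $T$-stable curves through one fixed point. We show in Example \ref{horn} that it is not an upper bound.\\

The paper is organized as follows. In Section \ref{s1} we identify the $C_j^S(D)$ with the coefficients of $D$ on the boundary strata. In Section \ref{s2} we prove Theorem \ref{main} by moving a divisor along a segment and restricting it to the boundary each time its integral part jumps. Restriction to chains of subvarieties is a classical approach to partial vanishing, see \cite{DPS96,Kur13}. In Section \ref{s3} we write the curvature of $D$ in any direction as a non-negative combination of the $d_\Gamma(D)$; for $G/B$ the curvature computation is classical \cite{GS69}. In Section \ref{s4} we deduce Theorem \ref{main2} by stretching the metric, following A.~Andreotti and H.~Grauert \cite{AG62}.

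\section{Strata of Bott-Samelson varieties}\label{s1}

Let $T\subset B$ be the standard maximal torus and Borel subgroup of $G$. Let $P_\beta$ be the minimal parabolic subgroup of a simple root $\beta$, and $\rho$ a weight equal to $1$ on all simple coroots.

\begin{defi}\label{BS}
\begin{enumerate}[(i)]
\item We set $X=P_{\beta_1}\times^B\dots\times^BP_{\beta_N}/B$, $Z_j=\{p_j\in B\}$, and $X_S=\bigcap_{j\notin S}Z_j$ for $S\subset I$.
\item For a weight $\lambda$, let $L_j(\lambda)$ be the pull-back, by $[p_1,\dots,p_N]\mapsto p_1\cdots p_jB$, of the line bundle on $G/B$ of degree $\langle\beta^\vee,\lambda\rangle$ on each $P_\beta/B$. We set $L_0(\lambda)=0$ and $H_j=L_j(\varpi_j)$.
\end{enumerate}
\end{defi}

We use the following standard facts; see \cite[Chapter 2]{BK05} and \cite[Section 3]{LT04}, and \cite{Ku02,Ma88} for Kac-Moody groups. The variety $X$ is a tower of $N$ $\Pbb^1$-bundles, and $Z_j$ is the pull-back of a section of the $j$-th one. The divisor $\partial X=\sum Z_j$ has simple normal crossings. The stratum $X_S$ is the Bott-Samelson variety of the subword indexed by $S$, with boundary divisors $Z_j\cap X_S$, $j\in S$. The class $L_j(\lambda)$ is globally generated for $\lambda$ dominant, and $\sum m_jH_j$ is ample if all $m_j>0$. Finally,
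\begin{equation}\label{chev}
L_j(\lambda)=L_{j-1}(s_{\beta_j}\lambda)+\langle\beta_j^\vee,\lambda\rangle Z_j,\qquad K_X=-\partial X-L_N(\rho).
\end{equation}
Let $i^+$ be the first index $l>i$ with $\beta_l=\beta_i$, or $\infty$ if there is none. The first formula gives
\begin{equation}\label{ZH}
L_j(\lambda)=\sum_{i\leq j<i^+}\langle\beta_i^\vee,\lambda\rangle H_i,\qquad Z_j=H_j+L_{j-1}(\beta_j-\varpi_j).
\end{equation}

\begin{lem}\label{restr}
We have $D|_{X_S}=\sum_{j\in S}C_j^S(D)\,(Z_j\cap X_S)$. Moreover
$$C_j^S(D)=\sum_{l\geq j}m_l\Big\langle\beta_j^\vee,\Big(\prod_{j<k\leq l,\ k\in S}s_{\beta_k}\Big)\varpi_l\Big\rangle .$$
\end{lem}

\begin{proof}
Iterate \eqref{chev} on $X_S$. The coefficient of $Z_j\cap X_S$ in $L_l(\lambda)|_{X_S}$ is $\langle\beta_j^\vee,(\prod_{j<k\leq l,\,k\in S}s_{\beta_k})\lambda\rangle$ if $j\leq l$, and $0$ otherwise. If $l\notin S$, then $L_l$ and $L_{l-1}$ agree on $X_S$, so that $Z_l|_{X_S}=L_l(\beta_l)|_{X_S}$ by \eqref{ZH}. Both formulas follow.
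\end{proof}

The next lemma is well known.

\begin{lem}\label{KV}
If $A$ is an ample $\Rbb$-divisor, then $H^i(X,K_X+\lceil A\rceil)=0$ for $i>0$.
\end{lem}

\begin{proof}
In characteristic $0$ this is the Kawamata-Viehweg theorem. In characteristic $p$, choose a section of $L_N(\rho)$ not vanishing at the point $X_\emptyset$. Its product with the equation of $\partial X$ is a section of $-K_X$, whose $(p-1)$-th power is a Frobenius splitting up to a scalar \cite[Proposition 1.3.11]{BK05}. Hence $\Oc_X\to F^e_*\Oc_X(E)$ splits whenever $0\leq E\leq(p^e-1)\partial X$. By duality, $H^i(X,K_X+\lceil A\rceil)$ is a quotient of $H^i(X,K_X+p^e\lceil A\rceil-E)$.

Decreasing the coefficients of $A$ slightly, we may assume that they lie in $\Zbb[1/p]$. Take $E=p^e(\lceil A\rceil-A)$ with $e$ large and apply Serre vanishing.
\end{proof}

\section{Cohomology of divisors in arbitrary characteristic}\label{s2}

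Restrictions of $\Rbb$-divisors to a stratum are always written in the boundary basis of this stratum. We call a segment $(\xi^t)_{0\leq t\leq1}$ of $\Rbb$-divisors \emph{generic} if $\xi^0$ and $\xi^1$ have no integral coefficient and each $\xi^t$ has at most one.

\begin{lem}\label{jump}
Let $(\xi^t)$ be a generic segment with $H^i(X,\lfloor\xi^0\rfloor)=0$ and $H^i(X,\lfloor\xi^1\rfloor)\neq0$. Then there are $0<t<1$ and $j\in I$ such that the coefficient $\xi^t_j$ is an integer, $\xi^t|_{Z_j}$ has no integral coefficient, and one of the following holds:
\begin{enumerate}[(a)]
\item $\xi_j^1>\xi_j^0$ and $H^i(Z_j,\lfloor\xi^t|_{Z_j}\rfloor)\neq0$;
\item $\xi_j^1<\xi_j^0$ and $H^{i-1}(Z_j,\lfloor\xi^t|_{Z_j}\rfloor)\neq0$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider a jump of $\lfloor\xi^t\rfloor$ at which $H^i$ passes from zero to non-zero. Exactly one coefficient $\xi_j^t$ is then an integer. Put $E=\lfloor\xi^t\rfloor$. The difference $\xi^t-E$ is a combination of the $Z_k$, $k\neq j$, with coefficients in $(0,1)$. So $\xi^t|_{Z_j}$ has no integral coefficient, and its integral part is $E|_{Z_j}$.

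The jump goes from $E-Z_j$ to $E$ if $\xi_j^1>\xi_j^0$, and from $E$ to $E-Z_j$ otherwise. We conclude with the exact sequence
$$H^{i-1}(Z_j,E)\to H^i(X,E-Z_j)\to H^i(X,E)\to H^i(Z_j,E).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (i)]
Put $\xi=D+\sum\delta_jZ_j$, where $1\gg\delta_1\gg\dots\gg\delta_N>0$ and $1,\delta_1,\dots,\delta_N$ are linearly independent over $\Qbb$. The forms $C_j^S$ are unitriangular. Hence $0<C_j^S(\xi)-C_j^S(D)<1$, and for each $S$ the numbers $C_j^S(\xi)$, $j\in S$, are linearly independent over $\Qbb$. By Lemma \ref{restr} they are the coefficients of $\xi_S:=\xi|_{X_S}$.

We prove the following by induction on $\sharp S$; the theorem is the case $S=I$, $t=1$. \emph{Let $0<t\leq1$ be such that $t\xi_S$ has no integral coefficient and $H^i(X_S,\lfloor t\xi_S\rfloor)\neq0$. Then $S$ has an ordering for which exactly $i$ of the $C_{j_k}^{S_k}(D)$ are negative and none equals $-1$.}

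For $t_0>0$ small, $\lfloor t_0\xi_S\rfloor=-\sum_{j\in J}Z_j$ with $J=\{j\in S\mid C_j^S(D)<0\}$. If $J\neq\emptyset$, this divisor has no cohomology, since it comes from the stage $\max J$ of the tower and has degree $-1$ on its fibers. So if $H^i(X_S,\lfloor t_0\xi_S\rfloor)\neq0$, then $J=\emptyset$ and $i=0$. In this case the increasing ordering works, because $C_j^S$ depends only on the elements of $S$ greater than $j$.

Otherwise, apply Lemma \ref{jump} to the generic segment from $t_0\xi_S$ to $t\xi_S$. It gives $0<t'<t$ and $j\in S$ with $t'C_j^S(\xi)\in\Zbb$. In case (a) we have $C_j^S(D)\geq0$. In case (b) we have $C_j^S(\xi)<-1$, hence $C_j^S(D)\leq-2$. Put $j$ first, and order $S\setminus\{j\}$ by the induction hypothesis for $t'$, in degree $i$ or $i-1$ respectively.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (ii)]
The second assertion follows from the first by Serre duality. We prove the first by induction on $N$, the case $N=0$ being trivial.

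Choose a family $(A_S)$ which computes $q=q(\xi)$. After subtracting from each $A_S$ a small positive multiple of $\sum_{j\in S}Z_j$, we may assume that no $C_j^S(\xi-A_S)$ is zero. Their signs are then stable under small perturbations. So we may also assume, without changing $\lceil\xi\rceil$, that the $2N$ coefficients of $\xi$ and $A:=A_I$ are algebraically independent over $\Qbb$. The segment $\xi^t=(1-t)A+t\xi$ is then generic.

Let $0<t<1$. The $\Rbb$-divisors $A_S^t=(1-t)A+tA_S$ are ample, and $\xi^t-A_S^t=t(\xi-A_S)$. Considering the orderings which begin with $j$, we get
\begin{equation}\label{drop}
q(\xi^t|_{Z_j})\leq q,\qquad\mbox{and}\qquad q(\xi^t|_{Z_j})\leq q-1\ \mbox{ if }\xi_j^1<\xi_j^0 .
\end{equation}
By \eqref{chev}, an $\Rbb$-divisor $\zeta$ with no integral coefficient satisfies $K_X+\lceil\zeta\rceil=\lfloor\zeta-L_N(\rho)\rfloor$, and the same formula holds on $Z_j$.

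Suppose that $H^i(X,K_X+\lceil\xi\rceil)\neq0$ for some $i>q$. By Lemma \ref{KV}, we can apply Lemma \ref{jump} to the segment $\xi^t-L_N(\rho)$. We find that $K_{Z_j}+\lceil\xi^t|_{Z_j}\rceil$ has cohomology in degree $i$, or that $\xi_j^1<\xi_j^0$ and it has cohomology in degree $i-1$. Both are excluded by \eqref{drop} and the induction hypothesis.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cornef}]
By \eqref{ZH}, $A=\sum\delta_jZ_j$ is ample for $1\gg\delta_1\gg\dots\gg\delta_N>0$. For $\xi=D+L_N(\rho)+A$ we have $K_X+\lceil\xi\rceil=D$, and the family $A_S=M_S+L_N(\rho)+A$ shows that $q(\xi)\leq N-\eta^+$. The family $A_S=M'_S+tA$, with $t>0$ small, shows that $q(-D)\leq N-\eta^-$.
\end{proof}

\begin{ex}\label{ex1}
Let $G=\SL(3)$, $\tilde w=s_{\alpha_1}s_{\alpha_2}s_{\alpha_1}$ and $D=2Z_2+4Z_3$. The values of $C_1^S(D)$ are $6,4,0,-2$ and those of $C_2^S(D)$ are $\pm2$, so Pasquier's theorem only gives $H^3=0$. But $C_1^S(D)<0$ only for $S=\{1,3\}$, and $C_2^S(D)<0$ only if $3\notin S$. No ordering realizes both, so $H^2=0$ too.

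Now let $G=\SL(4)$, $\tilde w=s_{\alpha_1}s_{\alpha_2}s_{\alpha_3}s_{\alpha_1}$ and $D=2H_4-2Z_3=2Z_2-2Z_3+2Z_4$. We have $C_j^S(-Z_3)\geq0$ for $j\neq3$, and $C_3^S(D)=-2$. Corollary \ref{cornef}, with $M_S=2H_4$ and $M'_S=0$, shows that $H^i(X,D)=0$ for $i\neq1$. On the toric degeneration, however, $H^2$ contains the weight $(-1,-2,1,0)$, in the notation of \cite[Section 2]{Pa10}.
\end{ex}

\begin{ex}\label{exLT}
The theorem of Lauritzen and Thomsen says that $L-(Z_b+\dots+Z_e)$ has no higher cohomology if $L$ is globally generated and $s_{\beta_b}\dots s_{\beta_e}$ is reduced. It belongs to the case $q(\xi)=0$ of Theorem \ref{main}, by a choice of coefficients similar to theirs.

By \eqref{ZH}, if $i^+\leq N$, the $H_i$-coordinate of $\sum z_jZ_j$ is
$$\mu_i=z_i+z_{i^+}+\sum_{i<j<i^+}\langle\beta_i^\vee,\beta_j\rangle z_j .$$
On the variety of the reduced subword, the line bundle of weight $\rho$ has positive coefficients and all $\mu_i=0$. Subtracting a large multiple of it from an ample divisor, we get $z_b,\dots,z_e<0$ with $\mu_i>0$ for $b\leq i<i^+\leq e$. Choose then $0\ll z_{e+1}\ll\dots\ll z_N\ll z_{b-1}\ll\dots\ll z_1$, so that all $\mu_i>0$. For $t>0$ small, $\xi=L+L_N(\rho)+t\sum z_jZ_j$ is ample and $K_X+\lceil\xi\rceil=L-(Z_b+\dots+Z_e)$.
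\end{ex}

\section{Curvature of line bundles on Bott-Samelson varieties}\label{s3}

In this section $\Bbbk=\Cbb$ and $G$ is symmetrizable. By \cite[Theorems 2.2 and 11.7]{Kac90}, the space $\mathfrak n^-=\bigoplus_{\gamma>0}\mathfrak g_{-\gamma}$ and the integrable highest weight modules $V(\lambda)$ carry positive definite Hermitian forms, contravariant for the compact involution. Their weight spaces are orthogonal, and a unit highest weight vector $e_\lambda$ satisfies
\begin{equation}\label{norm}
\|v\,e_\lambda\|^2=\sum_\gamma(\lambda,\gamma)\|v_\gamma\|^2\qquad\mbox{for }v=\sum_\gamma v_\gamma\in\mathfrak n^- .
\end{equation}
Let $\operatorname{SU}_l\subset P_{\beta_l}$ be the copy of $\operatorname{SU}(2)$ attached to $\beta_l$. It acts unitarily on $V(\lambda)$. It also acts unitarily on $\bigoplus_{\gamma\in\Sigma}\mathfrak g_{-\gamma}$, for every $\beta_l$-string $\Sigma$ of positive roots other than $\{\beta_l\}$.

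The class $H_l$ is the pull-back of $\Oc(1)$ by the map $[p_1,\dots,p_N]\mapsto[p_1\cdots p_l\,e_{\varpi_l}]$, whose image lies in a finite-dimensional projective space. Let $\Theta_l$ be the pull-back of the Fubini-Study form, seen as a Hermitian form on tangent vectors. Then $\Theta_D:=\sum m_l\Theta_l$ is the curvature of a metric on $\Oc(D)$.

Every point of $X$ can be written $x=[k_1,\dots,k_N]$ with $k_l\in\operatorname{SU}_l$. Choose unit vectors $f_l\in\mathfrak g_{-\beta_l}$. The chart $u\mapsto[k_1\exp(u_1f_1),\dots,k_N\exp(u_Nf_N)]$ identifies $T_xX$ with $\Cbb^N$. For $u\in T_xX$, define elements of $\mathfrak g$ by
$$\tilde v_0=0,\qquad\tilde v_l=\operatorname{Ad}(k_l^{-1})\tilde v_{l-1}+u_lf_l .$$
Let $v_l=\sum_\gamma v_{l,\gamma}$ be the component of $\tilde v_l$ in $\mathfrak n^-$, and put $h_{l,\gamma}(u):=\|v_{l,\gamma}\|^2$.

In this chart, the derivative of $p_1\cdots p_l\,e_\lambda$ along $u$ is $k_1\cdots k_l\,\tilde v_le_\lambda$. Taking $\lambda=\rho$ in \eqref{norm}, we see that $v_l$ depends only on the tangent vector and on $k_1\cdots k_l$. Another representative of $x$ multiplies $k_1\cdots k_l$ on the right by an element of the compact torus. So the $h_{l,\gamma}$ are well defined semi-positive Hermitian forms on $X$. The $k_l$ can locally be chosen smoothly in $x$, so $h_{l,\gamma}$ is locally a sum of $\dim\mathfrak g_\gamma$ terms $|\sigma|^2$, where the $\sigma$ are smooth $(1,0)$-forms.

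The $f_l$-coordinate of $v_l$ is $u_l$ plus a linear form in $u_1,\dots,u_{l-1}$. Hence $g:=\sum_lh_{l,\beta_l}$ is a Hermitian metric on $X$.

\begin{prop}\label{flow}
For every tangent vector $u$ there are numbers $\pi_\Gamma\geq0$, indexed by the walks, such that
$$h_{l,\gamma}(u)=\sum_{\Gamma\ni(l,\gamma)}\pi_\Gamma\ \mbox{ for all nodes},\qquad g(u)=\sum_\Gamma\pi_\Gamma,\qquad\Theta_D(u)=\sum_\Gamma\pi_\Gamma\,d_\Gamma(D).$$
\end{prop}

\begin{proof}
We omit $u$ from the notation and put $h_{0,\gamma}=0$. The operator $\operatorname{Ad}(k_l^{-1})$ preserves the parabolic subalgebra of $\beta_l$ and is unitary on each $\beta_l$-string $\Sigma\neq\{\beta_l\}$. Therefore
\begin{equation}\label{conserv}
\sum_{\gamma\in\Sigma}h_{l-1,\gamma}=\sum_{\gamma\in\Sigma}h_{l,\gamma}=:h_{l,\Sigma}.
\end{equation}
For a walk $\Gamma=((j,\gamma_j),\dots,(k,\gamma_k))$, let $\Sigma_l$ be the $\beta_l$-string of $\gamma_l$. With the convention $0/0=0$, put
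$$\pi_\Gamma=h_{j,\beta_j}\prod_{l=j+1}^k\frac{h_{l,\gamma_l}}{h_{l,\Sigma_l}} .$$
Fix a node $(l,\gamma)$. By \eqref{conserv} and induction on $l$, the sum of the corresponding products over all beginnings of walks which end at $(l,\gamma)$ is $h_{l,\gamma}$. If $h_{l,\gamma}>0$, the sum of the products of the remaining factors over all continuations is $1$, by \eqref{conserv} and descending induction on $l$. This proves the first formula.

The second follows, because a walk contains exactly one node of the form $(l,\beta_l)$. Finally, the part of $\tilde v_le_{\varpi_l}$ orthogonal to $e_{\varpi_l}$ is $v_le_{\varpi_l}$. So \eqref{norm} gives $\Theta_l=\sum_\gamma(\varpi_l,\gamma)h_{l,\gamma}$, and the third formula follows from the first.
\end{proof}

\begin{lem}\label{ADE}
Let $G$ be of type $A$, $D$ or $E$, with $(\alpha,\alpha)=2$ for all roots, and let $\Gamma$ be a walk starting at $j$. Then $d_\Gamma=\frac12(C_j^S+C_j^{S'})$ for some $S$ and $S'$, and $d_\Gamma$ is the degree on a $T$-stable curve of $X$.
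\end{lem}

\begin{proof}
Let $(k,\gamma_k)$ be the last node of $\Gamma$. Here $\gamma_l$ is either $\gamma_{l-1}$ or $s_{\beta_l}\gamma_{l-1}$. Let $S$ consist of $j$ and of the $l\in(j,k]$ with $\gamma_l\neq\gamma_{l-1}$. Put $w_l=\prod_{j<i\leq l,\,i\in S}s_{\beta_i}$, so that $\gamma_l=w_l^{-1}\beta_j$.

If $k=N$, Lemma \ref{restr} gives $d_\Gamma=C_j^S$. Otherwise put $S'=S\cup\{k+1\}$. Since $\gamma_k=\beta_{k+1}$, the terms with $l>k$ in the formulas of Lemma \ref{restr} for $C_j^S$ and $C_j^{S'}$ are opposite, and the first claim follows.

Describe the points of $X$ by $x_l=p_1\cdots p_lB$. The curve is given by $x_l=B$ for $l<j$, $x_l=yw_lB$ for $j\leq l\leq k$, and $x_l=w_kB$ for $l>k$, where $y$ runs over the $\SL(2)$ of $\beta_j$.
\end{proof}

\section{Cohomology of divisors over $\Cbb$}\label{s4}

We first recall the Bochner-Kodaira-Nakano inequality, in the form given by J.-P.~Demailly \cite[Chapter VII, Sections 1 and 2]{De12}. Let $\omega$ be a Hermitian metric, not necessarily K\"ahler, on a compact complex manifold of dimension $N$. Let $L$ be a Hermitian line bundle whose curvature has eigenvalues $\theta_1\leq\dots\leq\theta_N$ with respect to $\omega$. Then every smooth $L$-valued $(N,i)$-form $\phi$ satisfies
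$$\|\bar\partial\phi\|^2+\|\bar\partial^*\phi\|^2\geq\int\Big((\theta_1+\dots+\theta_i)|\phi|^2+\langle T_\omega\phi,\phi\rangle\Big),$$
where $T_\omega=[\Lambda,[\Lambda,\frac{\sqrt{-1}}2\partial\bar\partial\omega]]-[\partial\omega,(\partial\omega)^*]$. So there is a constant $b_N$, depending only on $N$, such that $H^i(K+L)=0$ as soon as
\begin{equation}\label{BKN}
\theta_1+\dots+\theta_i>b_N\big(|\partial\bar\partial\omega|_\omega+|\partial\omega|_\omega^2\big)\quad\mbox{at every point.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{main2}]
We show that $H^i(X,K_X+D+F)=0$ for $i>\tau(D)$ and $F\in\{0,-K_X\}$. The case $F=-K_X$ is the first assertion. The case $F=0$, applied to $-D$, gives the second by Serre duality. Fix a metric on $\Oc(F)$. Below, $c_1,c_2,c_3$ depend only on $G$ and $\tilde w$. Put $s=\sqrt{\|D\|}\geq1$ and $\delta=cs$.\\

Step 1. Choose a set $\mathcal N$ of nodes which computes $\tau=\tau(D)$. Its nodes lie on walks, so there are finitely many possibilities for $\mathcal N$. The form $Q=\sum_{(l,\gamma)\in\mathcal N}h_{l,\gamma}$ is locally $\sum_{a=1}^\tau|\sigma_a|^2$, hence of rank at most $\tau$. Walks which avoid $\mathcal N$ have degree $>\delta$, and all walks have degree $\geq-c_1s^2$. So Proposition \ref{flow} gives
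$$\Theta_D\geq\delta g-MQ,\qquad M=\delta+c_1s^2 .$$

Step 2. For $r\geq1$, let $\omega$ be the $(1,1)$-form of the metric $g+rQ$. Let $\kappa\geq0$ run over the eigenvalues of $Q$ with respect to $g$. The eigenvalues of $\delta g-MQ$ with respect to $\omega$ are the numbers $(\delta-M\kappa)/(1+r\kappa)$. At least $N-\tau$ of them equal $\delta$, and all are $\geq-M/r$. Since $g+rQ\geq g$, the $\omega$-norm of a fixed form, such as the curvature of $F$, is bounded independently of $r$. So for $L=D+F$ and $i>\tau$,
$$\theta_1+\dots+\theta_i\geq\delta-NM/r-c_2 .$$

Step 3. We have $|\sigma_a|_\omega=O(r^{-1/2})$. Each term of $\partial(\sigma_a\wedge\bar\sigma_a)$ is the product of $\sigma_a$ or $\bar\sigma_a$ by a fixed form. Using a finite cover of $X$, we get $|\partial\omega|_\omega=O(r^{1/2})$, and clearly $|\partial\bar\partial\omega|_\omega=O(r)$. So the right-hand side of \eqref{BKN} is at most $c_3r$.\\

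Take $r=2Ns$. Then $NM/r\leq(\delta+c_1s)/2$, so \eqref{BKN} holds provided that $c>c_1+2c_2+4Nc_3$.
\end{proof}

\begin{ex}
For $G=\SL(2)$ we have $X=(\Pbb^1)^N$, and the walks are the single nodes, of degrees $m_j$. Corollary \ref{corwalk} gives the $2^N$ orthants, which is optimal up to the margin. Pasquier's conditions require roughly $|m_j|\geq\sum_{l>j}|m_l|$.

For $G$ of finite type, the degree of $L_N(\lambda)$ is $(\lambda,\gamma_N)$ on a walk which reaches $N$, and $0$ on the others. So if $D=L_N(\lambda)+\sum n_jH_j$ with all $n_j>0$, then $\tau(tD)\leq\sharp\{\gamma>0\mid(\lambda,\gamma)<0\}$ for $t$ large. This is the degree in Bott's theorem, and it is obtained with the nodes $(N,\gamma)$.
\end{ex}

In the last two examples $G=\SL(3)$ and $Y=X(s_{\alpha_1}s_{\alpha_2})$. This surface is the blow-up of a point of $\Pbb^2=G/P_{\alpha_1}$. The class $H_2$ is that of a line, $H_1$ is that of a fiber of the ruling, and $K_Y=-H_1-2H_2$. Let $E$ be the pull-back of $T_{\Pbb^2}(-1)$, so that $\det E=H_2$ and $E=\Oc^3/\Oc(-H_2)$. Each further letter $s_{\alpha_1}$ adds a factor $\Pbb(E)$ over $Y$, and the direct image of $\Oc(nH_l)$ from this factor is $S^nE$.

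\begin{ex}\label{charp}
\emph{Corollary \ref{corwalk} is false in every characteristic $p>0$, whatever the constant $c$.} The mechanism is the one known on $\SL(3)/B$ \cite{Gr80}. Take $\tilde w=s_{\alpha_1}s_{\alpha_2}s_{\alpha_1}$, $n=p^e$ large, $a=\lfloor n/8\rfloor$, and
$$D=L+nH_3,\qquad L=-aH_1-(n+a)H_2 .$$
All walks starting at $1$ or $2$ have degree $\leq-a$. So over $\Cbb$ we have $H^1(X,D)=0$.

In characteristic $p$, the Frobenius pull-back $E'=\Oc^3/\Oc(-nH_2)$ is a subbundle of $S^nE$. On a general line, $(S^nE/E')\otimes L$ is a sum of line bundles of negative degrees, so it has no section on $Y$. Hence $H^1(Y,E'\otimes L)$ injects into $H^1(Y,S^nE\otimes L)=H^1(X,D)$. By Riemann-Roch,
$$\chi(E'\otimes L)=3\chi(L)-\chi(L-nH_2)=\frac{3\cdot99-323}{128}\,n^2+O(n)<0,$$
so $H^1(X,D)\neq0$.
\end{ex}

\begin{ex}\label{horn}
In types $A$, $D$, $E$, a $T$-fixed point of $X$ is given by a subset $S\subset I$. It determines $N$ pairwise disjoint walks, obtained by reflecting exactly at the indices of $S$. By analogy with Bott's theorem, one may hope to replace $\tau$ by the largest number of negative walks at one fixed point, or at least by the largest number of pairwise disjoint negative walks. \emph{Both statements are false.}

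Take $\Bbbk=\Cbb$, $\tilde w=s_{\alpha_1}s_{\alpha_2}s_{\alpha_1}s_{\alpha_1}s_{\alpha_1}$ and $D=H_1-14H_2+8(H_3+H_4+H_5)$. No walk has degree $0$. A walk has negative degree exactly when it contains at least two of the nodes $(3,\alpha_2)$, $(4,\alpha_2)$, $(5,\alpha_2)$. So any two negative walks meet, and the hoped-for bound is $1$.

The direct image of $\Oc(tD)$ on $Y$ is $(S^{8t}E)^{\otimes3}\otimes\Oc(tH_1-14tH_2)$, and the higher direct images vanish. By the Clebsch-Gordan formula, $(\det E)^{12t}$ is a direct summand of $(S^{8t}E)^{\otimes3}$. So $H^2(X,tD)$ contains $H^2(Y,tH_1-2tH_2)$, which is dual to $H^0(Y,(2t-2)H_2-(t+1)H_1)$. Since $H_2-H_1=Z_2$, this space is non-zero for all $t\geq3$. Here $\tau(tD)=2$ for $t$ large, so the upper bound of Theorem \ref{main2} is attained.
\end{ex}

\begin{rems}
Our bounds are not always attained. For $\tilde w=s_{\alpha_1}s_{\alpha_2}s_{\alpha_1}$ and $D=t(3H_1-2H_2-2H_3)$ with $t$ large, they do not exclude degree $3$, although $K_X-D$ is not effective.

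We do not know whether the margin $c\sqrt{\|D\|}$ can be replaced by a constant. Outside types $A$, $D$, $E$, a walk may use the interior of a root string, and we do not claim that the cones of Corollary \ref{corwalk} contain Pasquier's. Theorem \ref{main} has neither of these restrictions.
\end{rems}

\end{document}
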